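\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\ini}{\mathrm{in}}

\begin{document}

\begin{center}
\Large\textbf{Gelation and Growth Laws for the Discrete Coagulation Equations with Collisional Breakage}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}
{\small {\bf Abstract.} The competition between coalescence and collisional breakage is analyzed for collision kernels comparable to $i^\alpha j^\beta+i^\beta j^\alpha$, with $\alpha<1$ and no upper bound on $\beta$. For power law fragment distributions, there is an explicit critical coalescence probability which does not depend on the kernel. Below it, solutions are global and bounded, and stationary solutions exist. Above it, gelation occurs if and only if $\omega:=\beta+\min\{\alpha,0\}>1$, and the whole mass is then lost at a single instant. Sharp growth laws are also obtained, in which $\omega$ replaces the homogeneity $\alpha+\beta$ of the kernel. Thus, for $\alpha>0$, an arbitrarily small breakage probability changes both the gelation criterion and the growth exponent of Smoluchowski's equation. For uniform binary breakage, the occurrence of gelation is decided at the critical probability as well, where a third exponent appears.}
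\end{quote}

\section{\textbf{Introduction}}\label{SEC1}

A collision between two clusters may glue them together or break them into pieces. Both outcomes occur in clouds, in protoplanetary dust and in planetary rings, and the evolution of the size distribution depends on which of them prevails. In this paper, a cluster consists of $i\ge1$ identical units and is called an $i$-cluster, or a monomer when $i=1$. The number densities $\psi=(\psi_i)_{i\ge1}$ obey the discrete coagulation equations with collisional breakage introduced by Lauren\c{c}ot and Wrzosek \cite{LW01},
\begin{subequations}\label{EQ}
\begin{align}
\frac{d\psi_s}{dt}&=\frac12\sum_{i,j\ge1}\Pi^s_{i,j}\Gamma_{i,j}\psi_i\psi_j-\psi_s\sum_{j\ge1}\Gamma_{s,j}\psi_j,\qquad s\ge1,\label{EQa}\\
\psi_s(0)&=\psi_s^{\ini},\qquad s\ge1.
\end{align}
\end{subequations}
Here $\Gamma_{i,j}$ is the collision kernel and
\[
\Pi^s_{i,j}=p_{i,j}\,\delta_{s,i+j}+(1-p_{i,j})\,\Phi^s_{i,j}
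\]
is the mean number of $s$-clusters leaving a collision between an $i$-cluster and a $j$-cluster. The two partners coalesce with probability $p_{i,j}$, and otherwise produce fragments distributed according to $\Phi^s_{i,j}$. No matter is lost in a collision, so that
\begin{equation}\label{LMC}
\Pi^s_{i,j}=\Pi^s_{j,i}\ge0,\qquad \Pi^s_{i,j}=0\ \text{ for } s>i+j,\qquad \sum_{s\ge1}s\,\Pi^s_{i,j}=i+j.
\end{equation}

Two extreme cases have received most of the attention. For $p_{i,j}\equiv1$, \eqref{EQ} is Smoluchowski's coagulation equation \cite{BLL19}. For the kernel $i^\alpha j^\beta+i^\beta j^\alpha$ with $\alpha\le\beta$, its behavior is governed by the homogeneity $\lambda=\alpha+\beta$. Scaling theory predicts that the typical size $L$ grows according to $dL/dt\simeq L^\lambda$, see \cite{Ley03}. When $\lambda>1$, mass escapes to infinite size in finite time, a phenomenon known as gelation \cite{EMP02,Jeon98}. For kernels such as $i^\beta+j^\beta$ with $\beta>1$, it does so instantaneously \cite{CdC92}.

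For $p_{i,j}\equiv0$, \eqref{EQ} is the discrete version of the nonlinear breakage equation of Cheng and Redner \cite{CR90}. In the absence of mass transfer, Ali and Lauren\c{c}ot \cite{AL25} construct global mass-conserving solutions with no growth condition on the kernel, extending \cite{AGL24a}. When $\Gamma_{i,i}>0$ for all $i\ge2$, these solutions converge to a state containing only monomers. With mass transfer, non-trivial stationary solutions are found in \cite{AGL24b}.

Much less is known between these extremes. Existence, uniqueness and mass conservation under growth conditions on the kernel are studied in \cite{LW01,AG24}, and \cite{LW01} also discusses gelation and the large time behavior in particular cases. Existence results for the continuous model are given in \cite{BG20,GL21}, and the physics literature contains studies of special kernels and numerical simulations \cite{Bri15,Mat17,VVF06}. To our knowledge, the two basic questions have remained open: for which kernels and which coalescence probabilities does gelation survive breakage, and how fast do the clusters grow?

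The aim of this work is to answer them for kernels satisfying, for some $\kappa\ge1$,
\begin{equation}\label{K}
\begin{gathered}
\kappa^{-1}i^\beta j^\alpha\le\Gamma_{i,j}=\Gamma_{j,i}\le\kappa\, i^\beta j^\alpha,\qquad i\ge j\ge1,\\
\text{where}\qquad -1\le\alpha<1,\qquad \beta\ge\alpha,\qquad\beta>0.
\end{gathered}
\end{equation}
This class contains the Brownian, free molecular and shear kernels, the product kernels $(ij)^\alpha$ with $0<\alpha<1$, and the sum kernels $i^\beta+j^\beta$ for all $\beta>0$.

We first describe the results in the simplest setting, where the partners coalesce with a fixed probability $p<1$, and otherwise each of them (unless it is a monomer) splits uniformly into two pieces. For $p<2/3$, all solutions are global and bounded, whatever $\beta$. For $p\ge2/3$, the clusters grow without bound, and gelation occurs if and only if $\omega>1$, where
\[
\omega=\beta+\min\{\alpha,0\}\quad\text{if } p>\tfrac23,\qquad\qquad \omega=\beta+\min\{\alpha-\tfrac13,0\}\quad\text{if } p=\tfrac23 .
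\]
In the ranges specified below, the typical size grows as if $dL/dt=L^\omega$. For instance, Smoluchowski's equation gels for the kernel $(ij)^{3/4}$, whereas $L\asymp t^4$ for every $p\in(2/3,1)$. For the Brownian kernel, $L$ is bounded, of order $t^{3/4}$, or of order $t$, according as $p$ is smaller than, equal to, or larger than $2/3$.

We now turn to the general assumptions on the outcome of a collision. The first one is in force throughout the paper. It says that, on average, a fixed fraction of the mass ends up in pieces markedly smaller than the larger partner: there are $\delta\in(0,1)$ and $i_0\ge1$ such that
\begin{equation}\label{D}
\sum_{s\le(1-\delta)i}s\,\Pi^s_{i,j}\ge\delta\, i,\qquad i\ge\max\{j,i_0\}.
\end{equation}
The two regimes are distinguished by the number of clusters that leave a collision. We say that \emph{coalescence dominates} if there is $\eta>0$ such that
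\begin{equation}\label{N}
\sum_{s\ge1}\Pi^s_{i,j}\le2-\eta,\qquad i,j\ge1,
\end{equation}
and that \emph{breakage dominates} if there are $\epsilon\in(0,1)$, $c_0>0$ and $R_0\ge1$ such that
\begin{equation}\label{S}
\sum_{s\ge1}s^\epsilon\,\Pi^s_{i,j}-i^\epsilon-j^\epsilon\ge c_0\,i^\epsilon,\qquad i\ge\max\{j,R_0\}.
\end{equation}
At one place we also need that every cluster can shed monomers:
\begin{equation}\label{M}
\pi_i:=\inf_{j\ge1}\Pi^1_{i,j}>0,\qquad i\ge2.
\end{equation}

For the usual fragment distributions, \eqref{N} and \eqref{S} cover all coalescence probabilities but one. Given $\nu\in(-1,0]$, set $\varphi_{s,1}=\delta_{s,1}$ and
\[
\varphi_{s,j}=\frac{j\,s^\nu}{\sum_{l=1}^{j-1}l^{1+\nu}}\,\mathbf 1_{\{s<j\}},\qquad j\ge2,
\]
as in \cite{AL25}. The choice $\nu=0$ gives uniform binary breakage, $\varphi_{s,j}=2/(j-1)$. We consider the two models
\begin{subequations}
\begin{align}
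\Phi^s_{i,j}&=\varphi_{s,i}+\varphi_{s,j}, & p_c&:=\frac{2}{\nu+3}, &&\text{(without mass transfer)},\label{EXa}\\
\Phi^s_{i,j}&=\varphi_{s,i+j}, & p_c&:=-\nu, &&\text{(with mass transfer)}.\label{EXb}
\end{align}
\end{subequations}

\begin{proposition}\label{PR:EX}
Let $p_{i,j}\equiv p\in[0,1)$. Both \eqref{EXa} and \eqref{EXb} satisfy \eqref{D}. They satisfy \eqref{S} if $p<p_c$ and \eqref{N} if $p>p_c$. In addition, \eqref{EXa} satisfies \eqref{M}.
\end{proposition}

For $\sigma\ge0$, let $Y_\sigma$ be the space of real sequences with $\|\psi\|_\sigma:=\sum_i i^\sigma|\psi_i|<\infty$, let $Y_{\sigma,+}$ be its positive cone, and put $Y_\infty:=\bigcap_\sigma Y_\sigma$. The moments of $\psi$ are $M_r:=\sum_i i^r\psi_i$, $r\in\mathbb R$. Since $\varrho\psi(\varrho t)$ solves \eqref{EQa} whenever $\psi$ does, we always assume that the initial mass is $\|\psi^\ini\|_1=1$. We write $r_+:=\max\{r,0\}$. The notation $a\lesssim b$ means $a\le Cb$ with $C$ independent of time, and $a\asymp b$ means $a\lesssim b\lesssim a$.

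\begin{definition}\label{DEF}
A classical solution to \eqref{EQ} on $[0,T)$ is a function $\psi\in C([0,T),Y_{1,+})$ which belongs to $C^1((0,T),Y_\sigma)$ for all $\sigma\ge1$ and satisfies \eqref{EQ}. It is maximal if it cannot be extended, and its existence time is then denoted by $T_*$. A mild solution is a sequence of non-negative continuous functions for which both terms on the right-hand side of \eqref{EQa} are locally integrable in time and the time-integrated form of \eqref{EQ} holds.
\end{definition}

Our first result shows that breakage excludes instantaneous gelation for every $\beta$, and excludes gelation altogether for $\beta\le1$.

\begin{theorem}\label{TH1}
Assume \eqref{LMC}, \eqref{K} and \eqref{D}, and let $\psi^\ini\in Y_{1,+}$.
\begin{itemize}
\item[(a)] There is at least one maximal classical solution to \eqref{EQ}. Every such solution satisfies $M_1\equiv1$ on $[0,T_*)$. If $T_*<\infty$, then $\liminf_{t\to T_*}M_\alpha(t)=0$. If $\beta\le1$, then $T_*=\infty$.
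\item[(b)] If $\psi^\ini\in Y_\infty$, then exactly one maximal classical solution has all its moments bounded near $t=0$. If also $\beta\le1$, it is the only mild solution whose mass does not exceed $1$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{TH2}
Assume \eqref{LMC}, \eqref{K}, \eqref{D} and \eqref{S}. Every maximal classical solution is global, and $\sup_{t\ge1}M_m(t)<\infty$ for all $m\ge1$. Moreover, \eqref{EQa} has a non-negative stationary solution in $Y_\infty$ with mass $1$.
\end{theorem}

The main result deals with the opposite regime. It involves the function
\begin{equation}\label{L}
L(t):=M_0(t)^{-1/(1-\alpha_+)},
\end{equation}
which turns out to be the size of the clusters that carry the mass.

\begin{theorem}\label{TH3}
Assume \eqref{LMC}, \eqref{K}, \eqref{D} and \eqref{N}, and set $\omega:=\beta+\min\{\alpha,0\}$. Let $\psi$ be a maximal classical solution.
\begin{itemize}
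\item[(a)] $M_0(t)$ decreases to zero as $t\to T_*$, and $T_*<\infty$ if and only if $\omega>1$.
\item[(b)] Assume either that $\alpha\le0$, or that $\alpha>0$, $\alpha+\beta<2$ and \eqref{M} holds. Then, as $t\to T_*$,
\begin{equation}\label{LAW}
\begin{cases}
L(t)\asymp t^{1/(1-\omega)} & \text{if }\omega<1,\\
\log L(t)\asymp t & \text{if }\omega=1,\\
L(t)\asymp(T_*-t)^{-1/(\omega-1)} & \text{if }\omega>1,
\end{cases}
\end{equation}
and $M_m\lesssim L^{m-1}$ for all $m\ge2$. There is $\Lambda>1$ such that the time intervals $J_\ell:=\{t:\ell\le L(t)\le\Lambda\ell\}$ satisfy
\begin{equation}\label{LOC}
\lim_{\varepsilon\to0}\ \liminf_{\ell\to\infty}\ \frac1{|J_\ell|}\int_{J_\ell}\ \sum_{\varepsilon L(t)<i<L(t)/\varepsilon}i\psi_i(t)\,dt=1.
\end{equation}
Finally, $M_2\asymp L$ if $\alpha\le0$, while $\psi_1\asymp M_0$ if $\alpha>0$.
\end{itemize}
\end{theorem}

When $T_*<\infty$ in Theorem~\ref{TH3}, the mass equals $1$ on $[0,T_*)$ and every $\psi_i$ tends to zero as $t\to T_*$. Gelation is thus sudden and total.

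The exponent $\omega$ has the following heuristic explanation. A cluster of size $L$ is destroyed at a rate $L^\beta M_\alpha$, and such clusters can only persist when $M_\alpha\lesssim L^{\alpha-1}$. For $\alpha>0$, the monomers left over from earlier times contribute a fixed share of $M_\alpha$, although their mass is negligible. The large clusters therefore cannot grow faster than these monomers are swept up, which happens at a rate $M_\beta\simeq L^{\beta-1}$. This gives $dL/dt\simeq L^\beta$ instead of $L^{\alpha+\beta}$.

The last result concerns the transition itself.

\begin{theorem}\label{TH4}
Assume \eqref{K}, and consider \eqref{EXa} with $\nu=0$ and $p_{i,j}\equiv p$, so that $p_c=2/3$.
\begin{itemize}
\item[(a)] Let $p=2/3$ and $\omega:=\beta+\min\{\alpha-1/3,0\}$. For every maximal classical solution, $M_0(t)$ decreases to zero as $t\to T_*$, and $T_*<\infty$ if and only if $\omega>1$. If $\alpha\le0$ and $\beta\ge1/3$, then \eqref{LAW} holds with this value of $\omega$, and $M_2\asymp L$.
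\item[(b)] Let $\beta\ge\alpha+1/3$. As $p\nearrow2/3$, the non-negative stationary solutions in $Y_\infty$ with mass $1$ satisfy $M_2\asymp(2-3p)^{-3}$, with constants independent of $p$ and of the solution.
\end{itemize}
\end{theorem}

\begin{remark}
We do not prove convergence to a stationary solution or to a scaling profile. The simulations in \cite{Mat17} suggest that the former can fail under the assumptions of Theorem~\ref{TH2}. The growth law is left open outside the ranges stated in Theorems~\ref{TH3}(b) and~\ref{TH4}(a). The case $\alpha\ge1$ is also not covered. For the kernel $ij$ and uniform binary breakage, the continuous version of \eqref{EQ} reduces to the critical coagulation-fragmentation equation of \cite{TV22}.
\end{remark}

Several ingredients of the proofs have earlier counterparts. That strong \emph{spontaneous} fragmentation prevents gelation is due to da Costa \cite{dC95}, see also \cite{ELMP03}. Here the breakage rate is proportional to $M_\alpha$ and degenerates as the clusters grow, and the main work is to control this degeneracy. A sign condition on the number balance, similar to \eqref{N}, is used in \cite{GL21} to construct solutions. Stationary solutions are obtained from an invariant set, as in \cite{AGL24b,EMR05}, and Proposition~\ref{PR:WS} is in the spirit of Norris \cite{Nor99}.

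The paper is organized as follows. Section~\ref{SEC2} contains the basic moment estimate and the construction of solutions. Uniqueness is dealt with in Section~\ref{SEC3}, which completes the proof of Theorem~\ref{TH1}. Theorems~\ref{TH2} and~\ref{TH3} are proved in Sections~\ref{SEC4} and~\ref{SEC5}, respectively. Section~\ref{SEC6} is devoted to Proposition~\ref{PR:EX} and Theorem~\ref{TH4}.

\section{\textbf{Existence of Classical Solutions}}\label{SEC2}

From now on we assume \eqref{LMC}, \eqref{K} and \eqref{D}, and we put $\lambda:=\alpha+\beta$. In Sections~\ref{SEC2} and~\ref{SEC4}, the positive constants $c$, $C$, $c_m$, $C_m$ and $K_m$ depend only on the constants in our assumptions and on $m$.

For a sequence $\upsilon$ with at most polynomial growth, a classical solution satisfies, for $t>0$,
\begin{equation}\label{WF}
\frac d{dt}\sum_{i}\upsilon_i\psi_i=\frac12\sum_{i,j}\Gamma_{i,j}\,\Delta[\upsilon](i,j)\,\psi_i\psi_j,\qquad
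\Delta[\upsilon](i,j):=\sum_s\upsilon_s\Pi^s_{i,j}-\upsilon_i-\upsilon_j .
\end{equation}
We write $\Delta_m$ for $\Delta[\upsilon]$ when $\upsilon_s=s^m$. Since $\Delta_1=0$ and $\psi$ is continuous in $Y_1$, we have $M_1\equiv1$. Next, \eqref{K} implies that, for all $i,j\ge1$,
\begin{equation}\label{K2}
\kappa^{-1}i^\alpha j^\beta\le\Gamma_{i,j}\le\kappa\min\big\{i^\alpha j^\beta+i^\beta j^\alpha,\ (ij)^\beta\big\}.
\end{equation}
Dropping the gain term in \eqref{EQa}, we deduce that
\begin{equation}\label{LOW}
\psi_i(t)\ge\psi_i(t_0)\exp\Big(-\kappa\, i^\beta\int_{t_0}^tM_\beta\Big),\qquad t\ge t_0.
\end{equation}

It is convenient to work with the mean sizes
\[
S_r:=M_r^{1/(r-1)},\qquad r\ne1 .
\]
These are power means of $i$ with respect to the probability distribution $(i\psi_i)_{i\ge1}$. Hence
\begin{equation}\label{MON}
S_r\ge1\quad\text{and}\quad r\mapsto S_r\ \text{ is non-decreasing},
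\end{equation}
and all the interpolation inequalities used below follow from \eqref{MON}. Note that $S_0=1/M_0$ and $S_2=M_2$, and that an upper bound on $S_\alpha$ is a lower bound on $M_\alpha$.

\begin{lemma}\label{LEM1}
For $m\ge2$ and $i\ge j\ge1$, we have $\Delta_m(i,j)\le C_m\,i^{m-1}j-\delta^2i^m$.
\end{lemma}

\begin{proof}
Let $i\ge i_0$ and let $\mu\ge\delta i$ be the left-hand side of \eqref{D}. By \eqref{LMC},
\[
\sum_ss^m\Pi^s_{i,j}\le(i+j)^{m-1}(i+j-\mu)+\big((1-\delta)i\big)^{m-1}\mu\le(i+j)^m-\delta\, i^{m-1}\mu ,
\]
and $(i+j)^m-i^m\le m2^{m-1}i^{m-1}j$. For $i<i_0$, we use $\sum_ss^m\Pi^s_{i,j}\le(i+j)^m$ and $i^m\le i_0\,i^{m-1}j$.
\end{proof}

The next lemma shows that no mean size can stay much larger than $S_\alpha$.

\begin{lemma}\label{LEM2}
For $m\ge2$,
\begin{equation}\label{MOM}
\frac{dM_m}{dt}\le C_mM_{m+\beta-1}M_{1+\alpha}-c\,M_{m+\beta}M_\alpha .
\end{equation}
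Moreover, there is $K_m\ge1$ such that
\begin{equation}\label{KEY}
\frac{dS_m}{dt}\le-c_mM_\alpha S_m^{1+\beta}\qquad\text{whenever}\qquad S_m\ge K_mS_\alpha .
\end{equation}
\end{lemma}

\begin{proof}
We insert Lemma~\ref{LEM1} in \eqref{WF}. The positive part is estimated by \eqref{K}, and the negative part by $\Gamma_{i,j}\max\{i,j\}^m\ge\kappa^{-1}i^\alpha j^{m+\beta}$. This gives \eqref{MOM}.

By \eqref{MON}, $M_{m+\beta-1}\le S_{m+\beta}^{m+\beta-2}\le M_{m+\beta}/S_m$. Also, $M_{1+\alpha}\le S_m^\alpha$ if $\alpha\ge0$, and $M_{1+\alpha}\le S_\alpha^\alpha$ if $\alpha<0$. Since $M_\alpha S_\alpha^{1-\alpha}=1$, we have $M_{1+\alpha}\le M_\alpha S_m^{\alpha_+}S_\alpha^{1-\alpha_+}$ in both cases. Therefore
\[
\frac{dM_m}{dt}\le M_\alpha M_{m+\beta}\Big[C_m\Big(\frac{S_\alpha}{S_m}\Big)^{1-\alpha_+}-c\Big].
\]
As $\alpha<1$, the bracket is at most $-c/2$ when $S_m/S_\alpha$ is large enough. Then \eqref{KEY} follows from $M_{m+\beta}\ge M_mS_m^\beta$.
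\end{proof}

\begin{corollary}\label{COR}
Let $m\ge2$, and suppose that $S_\alpha\le\ell$ on $[t_0,t]$ and that $S_m$ is continuous there. Then
\[
S_m(t)\le\max\{S_m(t_0),K_m\ell\}\qquad\text{and}\qquad S_m(t)\le K_m\ell+C_m\Big(\frac{\ell^{1-\alpha}}{t-t_0}\Big)^{1/\beta}.
\]
\end{corollary}

\begin{proof}
If $S_m(t)>K_m\ell$, then \eqref{KEY} shows that $S_m>K_m\ell$ on the whole of $[t_0,t]$. Thus $dS_m/dt\le-c_m\ell^{\alpha-1}S_m^{1+\beta}$ on that interval, and we integrate.
\end{proof}

We now introduce a truncation which preserves these estimates. For $n\ge2$, the \emph{truncated system} is \eqref{EQa} restricted to the sizes $1,\dots,n$, with the rule that any cluster of size $s>n$ leaving a collision is replaced by $s$ monomers. This rule does not change $\Delta_1$, decreases $\Delta_m$ for $m>1$, and increases $\Delta_m$ for $m<1$. The truncated system is a finite system of ordinary differential equations which preserves non-negativity and mass, so its non-negative solutions are global. Those with mass $1$ satisfy \eqref{LOW}, Lemma~\ref{LEM2} and Corollary~\ref{COR}, with constants independent of $n$.

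\begin{proposition}\label{PR:LOC}
For $\psi^\ini\in Y_{1,+}$, there is a classical solution to \eqref{EQ} on some interval $[0,T)$. If $\psi^\ini\in Y_\infty$, all its moments are bounded on $[0,T)$.
\end{proposition}

\begin{proof}
Let $\psi^n$ solve the truncated system, its initial condition being obtained from $\psi^\ini$ by turning all clusters larger than $n$ into monomers. Fix $k$ with $\psi^\ini_k>0$, let $n\ge k$, and define $\ell$ by $\ell^{\alpha-1}=k^\alpha\psi_k^\ini/4$.

As long as $\psi^n_k\ge\psi^\ini_k/4$, we have $S_\alpha\le\ell$. Corollary~\ref{COR} with $m=\max\{2,\beta\}$ then gives
\[
M_\beta(\psi^n(t))\le b(t):=C(\ell)\big(1+t^{-(\beta-1)_+/\beta}\big).
\]
The function $b$ is integrable near $0$, so we may choose $T>0$ with $\kappa k^\beta\int_0^Tb\le\log2$. By \eqref{LOW} and a continuity argument, $\psi^n_k\ge\psi^\ini_k/2$ on $[0,T]$ for all $n\ge k$.

By Corollary~\ref{COR}, all moments of $\psi^n$ are bounded on compact subsets of $(0,T]$, uniformly in $n$. If $\psi^\ini\in Y_\infty$, they are bounded on $[0,T]$. The right-hand side of \eqref{EQa} and its truncated versions are uniformly bounded quadratic maps from $Y_{\sigma+\beta}$ to $Y_\sigma$, and the truncation only affects collisions with $i+j>n$. By the Arzel\`a--Ascoli theorem, a subsequence converges in every $Y_\sigma$, locally uniformly on $(0,T]$, to a solution $\psi$ of \eqref{EQa} with mass $1$.

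Finally, \eqref{LOW} yields $\psi_i(t)\ge\psi^\ini_i\exp(-\kappa i^\beta\int_0^tb)$. Hence, by dominated convergence,
\[
\|\psi(t)-\psi^\ini\|_1=2\sum_ii\big(\psi_i^\ini-\psi_i(t)\big)_+\longrightarrow0\qquad\text{as } t\to0. \qedhere
\]
\end{proof}

\section{\textbf{Uniqueness of Classical Solutions}}\label{SEC3}

\begin{proposition}\label{PR:UN}
Let $\psi$ and $\phi$ be classical solutions with the same initial condition, all of whose moments are bounded on $[0,T]$. Then $\psi=\phi$ on $[0,T]$.
\end{proposition}

\begin{proof}
Set $H:=\psi-\phi$ and $h:=\psi+\phi$, so that $\psi_i\psi_j-\phi_i\phi_j=(H_ih_j+h_iH_j)/2$. With $\upsilon_s=s^2\operatorname{sgn}H_s$, we obtain
\[
\frac d{dt}\|H\|_2=\frac12\sum_{i,j}\Gamma_{i,j}\,\Delta[\upsilon](i,j)\,H_ih_j\le\frac12\sum_{i,j}\Gamma_{i,j}\big(\Delta_2(i,j)+2j^2\big)|H_i|\,h_j .
\]
By Lemma~\ref{LEM1}, there is $C\ge1$ such that $\Delta_2(i,j)+2j^2\le0$ for $i\ge Cj$. For $i<Cj$, \eqref{K2} gives $\Gamma_{i,j}(\Delta_2(i,j)+2j^2)\lesssim j^{2+2\beta}$. Thus $\frac d{dt}\|H\|_2\lesssim\|h\|_{2+2\beta}\|H\|_2$, and Gronwall's lemma applies.
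\end{proof}

\begin{proposition}\label{PR:WS}
Let $\beta\le1$, and let $\psi$ be a classical solution with all moments bounded on $[0,T]$. If $\phi$ is a mild solution with $\phi(0)=\psi(0)$ and $\|\phi(t)\|_1\le1$, then $\phi=\psi$ on $[0,T]$.
\end{proposition}

\begin{proof}
Put $u:=\min\{\psi,\phi\}$, $D:=\psi-u$ and $E:=\phi-u$. Then $\|E\|_1\le\|D\|_1$. Denote the gain term in \eqref{EQa} by $G_s(\psi)$. Since $G_s(\phi)\ge G_s(u)$, we have almost everywhere
\[
\frac{dD_s}{dt}\le G_s(\psi)-G_s(u)-D_s\sum_j\Gamma_{s,j}\psi_j+\psi_s\sum_j\Gamma_{s,j}E_j .
\]
By \eqref{LMC}, $\sum_ss\,(G_s(\psi)-G_s(u))\le\sum_{i,j}(i+j)\Gamma_{i,j}D_i\psi_j$. We multiply the differential inequality by $s$ and sum, all series being convergent since $D\le\psi$ and $\|E\|_1\le1$. This gives
\[
\frac d{dt}\|D\|_1\le\sum_{i,j}j\,\Gamma_{i,j}(D_i+E_i)\psi_j\le2\kappa\,\|\psi\|_{1+\beta}\|D\|_1 .
\]
Hence $D=0$, and then $E=0$.
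\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH1}]
A classical solution belongs to $Y_\infty$ at positive times. By Propositions~\ref{PR:LOC} and~\ref{PR:UN}, it therefore has a unique maximal extension. Suppose that $T_*<\infty$ and that $S_\alpha$ is bounded near $T_*$. By Corollary~\ref{COR}, $\psi$ and $d\psi/dt$ are then bounded in every $Y_\sigma$ near $T_*$. So $\psi$ has a limit in $Y_\infty$ at $T_*$ and can be extended, a contradiction. If $\beta\le1$, then $M_\beta\le1$, and \eqref{LOW} bounds $M_\alpha$ from below on bounded time intervals, so that $T_*=\infty$. This proves (a). Part (b) follows from Propositions~\ref{PR:LOC}, \ref{PR:UN} and~\ref{PR:WS}.
\end{proof}

\section{\textbf{Stationary Solutions}}\label{SEC4}

In this section we assume \eqref{S}. Set $\hat\alpha:=\max\{\alpha,\epsilon\}$ and, for $\ell\ge1$,
\[
\mathcal Z_\ell:=\big\{\psi\in Y_{2,+}:\ M_1=1,\ \ M_\epsilon\ge\ell^{\hat\alpha-1},\ \ M_2\le K_2\ell\big\}.
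\]
This set is convex and contains $(\delta_{i,1})_{i\ge1}$. Moreover,
\begin{equation}\label{Z}
S_\alpha\le\ell\quad\text{on }\mathcal Z_\ell .
\end{equation}
Indeed, $M_\alpha\ge M_\epsilon\ge\ell^{\alpha-1}$ if $\alpha\ge\epsilon$, while $S_\alpha\le S_\epsilon\le\ell$ if $\alpha<\epsilon$.

\begin{lemma}\label{LEM:INV}
There is $\ell_0\ge1$ such that, for $\ell\ge\ell_0$, the set $\mathcal Z_\ell$ is positively invariant for classical solutions at positive times, and for all the truncated systems.
\end{lemma}

\begin{proof}
By \eqref{S}, we have $\Delta_\epsilon(i,j)\ge c_0\max\{i,j\}^\epsilon-C\mathbf 1_{\{i,j<R_0\}}$ for all $i,j\ge1$. This also holds for the truncated systems. Since $\sum_{i<R_0}\psi_i\le C\min\{M_\alpha,M_\epsilon\}$, it follows from \eqref{WF} and \eqref{K2} that
\[
\frac{dM_\epsilon}{dt}\ge M_\alpha\big(cM_{\beta+\epsilon}-CM_\epsilon\big).
\]
On $\mathcal Z_\ell$, \eqref{MON} gives $M_{\beta+\epsilon}\ge\min\{1,(K_2\ell)^{\beta+\epsilon-1}\}$. Now $\hat\alpha<\min\{1,\beta+\epsilon\}$. Hence, for $\ell$ large, $dM_\epsilon/dt>0$ at every point of $\mathcal Z_\ell$ where $M_\epsilon=\ell^{\hat\alpha-1}$. By \eqref{KEY} and \eqref{Z}, $dM_2/dt<0$ at every point of $\mathcal Z_\ell$ where $M_2=K_2\ell$. Thus no solution can leave $\mathcal Z_\ell$.
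\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH2}]
Let $\psi$ be a maximal classical solution and $0<t_0<\min\{1,T_*\}$. Then $\psi(t_0)\in\mathcal Z_\ell$ for some $\ell\ge\ell_0$, so that $S_\alpha\le\ell$ on $[t_0,T_*)$. Theorem~\ref{TH1} gives $T_*=\infty$, and Corollary~\ref{COR} gives the moment bounds.

The elements of $\mathcal Z_{\ell_0}$ supported in $\{1,\dots,n\}$ form a non-empty, compact and convex set, which is positively invariant for the truncated system. By Brouwer's theorem, it contains an equilibrium $\psi^n$ of that system. By \eqref{KEY} and \eqref{Z}, $S_m(\psi^n)\le K_m\ell_0$ for all $m\ge2$. A subsequence of $(\psi^n)$ therefore converges in every $Y_\sigma$, and its limit is a stationary solution with mass $1$.
\end{proof}

\section{\textbf{Large Time Behavior and Gelation}}\label{SEC5}

We fix a maximal classical solution and $t_0\in(0,T_*)$, and work on $[t_0,T_*)$. Constants may now depend on the solution, but not on $t$, $\ell$ or $\varepsilon$. We begin with two lemmas which will also be used in the critical case.

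\begin{lemma}\label{LEM3}
Assume that $M_0$ is non-increasing, and let $L$ be given by \eqref{L}. Then $S_\alpha\le L$, and $S_m\lesssim L$ for all $m\ne1$. If $T_*<\infty$, then $L(t)\to\infty$ as $t\to T_*$. If $\alpha\le0$, then $M_r\asymp L^{r-1}$ for all $r\ge0$.
\end{lemma}

\begin{proof}
If $\alpha>0$, then $M_\alpha\ge M_0=L^{\alpha-1}$. If $\alpha\le0$, then $S_\alpha\le S_0=L$. So $S_\alpha\le L$ in both cases. As $L$ is non-decreasing, Corollary~\ref{COR} with $\ell=L(t)$ gives $S_m\lesssim L$ for $m\ge2$, and then for all $m\neq1$ by \eqref{MON}. The second claim follows from Theorem~\ref{TH1}(a). The last one holds because $L=S_0\le S_r\lesssim L$ for $r\ge0$, $r\ne1$.
\end{proof}

\begin{lemma}\label{LEM4}
Assume that $L$ increases strictly to infinity as $t\to T_*$, and that there are $\Lambda>1$ and $\omega\in\mathbb R$ such that $J_\ell=\{t:\ell\le L(t)\le\Lambda\ell\}$ satisfies $|J_\ell|\asymp\ell^{1-\omega}$ for large $\ell$. Then $T_*<\infty$ if and only if $\omega>1$, and \eqref{LAW} holds.
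\end{lemma}

\begin{proof}
For $k$ large, define $t_k$ by $L(t_k)=\Lambda^k$. Then $t_k\to T_*$ and $t_{k+1}-t_k\asymp\Lambda^{k(1-\omega)}$. Summing, we find $t_k\asymp\Lambda^{k(1-\omega)}$ if $\omega<1$, $t_k\asymp k$ if $\omega=1$, and $T_*-t_k\asymp\Lambda^{k(1-\omega)}$ if $\omega>1$. The monotonicity of $L$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH3}]
Note that $\omega=\lambda-\alpha_+$.

\smallskip
\noindent\emph{Step 1: decay of the number of clusters.} By \eqref{N}, \eqref{WF} and \eqref{K2},
\begin{equation}\label{NUM}
\frac{dM_0}{dt}\le-c_1M_\alpha M_\beta,\qquad c_1:=\frac{\eta}{2\kappa}.
\end{equation}
So $M_0$ is strictly decreasing and Lemma~\ref{LEM3} applies. If $L$ were bounded, then $T_*$ would be infinite and $M_\alpha M_\beta$ would be bounded from below by a positive constant, which contradicts \eqref{NUM}. Hence $M_0(t)\to0$ as $t\to T_*$.

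If $\omega>1$, then $\beta>1$. By \eqref{MON}, $M_\beta\ge M_0^{1-\beta}$ and $M_\alpha\ge M_0^{1-\min\{\alpha,0\}}$. Thus $dM_0/dt\le-c_1M_0^{2-\omega}$, and $T_*<\infty$. If $\beta\le1$, then $T_*=\infty$ by Theorem~\ref{TH1}. In the remaining case $\omega\le1<\beta$, we have $\alpha<0$, and $T_*=\infty$ will follow from Steps~2 and~3 and Lemma~\ref{LEM4}. From now on, we work under the assumptions of (b).

\smallskip
\noindent\emph{Step 2: upper bound on $|J_\ell|$.} Set $\zeta:=1-\alpha$ if $\alpha\le0$ or $\beta\le1$, and $\zeta:=2-\lambda$ otherwise. Then $0<\zeta\le1-\alpha$, and
\begin{equation}\label{AB}
M_\alpha M_\beta\gtrsim L^{\lambda-2}\Big(\frac L{S_\alpha}\Big)^\zeta .
\end{equation}
Indeed, in the first case $M_\beta\gtrsim L^{\beta-1}$ by Lemma~\ref{LEM3}. In the second case $M_\beta\ge S_\alpha^{\beta-1}$, so that $M_\alpha M_\beta\ge S_\alpha^{\lambda-2}$.

Fix any $\Lambda>1$. On $J_\ell$ we have $M_0\le\ell^{\alpha_+-1}$. Integrating \eqref{NUM} over $J_\ell$ and using \eqref{AB} and $S_\alpha\le L$, we obtain
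\begin{equation}\label{UP}
|J_\ell|\le\int_{J_\ell}\Big(\frac L{S_\alpha}\Big)^\zeta dt\lesssim\ell^{2-\lambda}\,\ell^{\alpha_+-1}=\ell^{1-\omega}.
\end{equation}

\smallskip
\noindent\emph{Step 3: lower bound on $|J_\ell|$ for $\alpha\le0$.} By Lemma~\ref{LEM3}, $L\le M_2\le CL$ for some $C\ge1$. Take $\Lambda:=2C$. Then $M_2$ increases by at least $C\ell$ between the endpoints of $J_\ell$. On the other hand, \eqref{MOM} and Lemma~\ref{LEM3} give $dM_2/dt\lesssim M_{1+\beta}M_{1+\alpha}\lesssim\ell^\lambda$ on $J_\ell$. Hence $|J_\ell|\gtrsim\ell^{1-\lambda}=\ell^{1-\omega}$.

\smallskip
\noindent\emph{Step 4: for $\alpha>0$, a fixed fraction of the clusters are monomers.} We use the new time $\tau:=\int_{t_0}^tM_\beta$, and denote derivatives with respect to $\tau$ by a prime. Since $M_0\to0$, \eqref{LOW} shows that $\tau$ ranges over $[0,\infty)$. By \eqref{NUM}, \eqref{K2} and \eqref{M},
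\begin{equation}\label{TAU}
M_0'\le-c_1M_\alpha,\qquad\psi_i'\ge-\kappa\, i^\beta\psi_i,\qquad\psi_1'\ge-\kappa\psi_1+\frac1{2\kappa}\sum_{i\ge2}\pi_i\psi_i .
\end{equation}
Call a time $\tau$ \emph{good} if $c_1M_\alpha(\tau)\le2\kappa M_0(\tau)$. On an interval without good times, we have $M_0'\le-2\kappa M_0$, so that $M_0$ decays at least at twice the largest possible rate of decay of $\psi_1$. As $\psi_1\le M_0$, and $\psi_1>0$ for $\tau>0$ by \eqref{TAU}, there is at least one good time.

Let $\tau$ be good, and define $R$ by $R^\alpha=4\kappa/c_1$. Then $\sum_{i>R}\psi_i(\tau)\le R^{-\alpha}M_\alpha(\tau)\le M_0(\tau)/2$. It follows from \eqref{TAU} that
\[
\psi_1(\tau+1)\ge e^{-\kappa}\Big[\psi_1(\tau)+\frac1{2\kappa}\sum_{2\le i\le R}\pi_i\,e^{-\kappa i^\beta}\psi_i(\tau)\Big]\ge\gamma\,M_0(\tau),
\]
where $\gamma\in(0,1)$ does not depend on $\tau$. Consequently,
\begin{equation}\label{GOOD}
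\psi_1(\tau+1+u)\ge\gamma\, e^{-\kappa u}M_0(\tau),\qquad u\ge0 .
\end{equation}
If $[\tau+1,\tau+1+u]$ contains no good time, then $M_0(\tau+1+u)\le e^{-2\kappa u}M_0(\tau)$. Together with \eqref{GOOD}, this forces $u\le U:=\kappa^{-1}\log(1/\gamma)$.

There is thus a sequence of good times $(\tau_k)$ with $1\le\tau_{k+1}-\tau_k\le U+2$. We apply \eqref{GOOD} at $\tau_k$ on the interval $[\tau_k+1,\tau_{k+1}+1]$ and use the monotonicity of $M_0$. With $\gamma_1:=\gamma e^{-\kappa(U+2)}$, this gives
\begin{equation}\label{MONO}
\psi_1(\tau)\ge\gamma_1M_0(\tau)\qquad\text{for all large }\tau .
\end{equation}

\smallskip
\noindent\emph{Step 5: lower bound on $|J_\ell|$ for $\alpha>0$.} By \eqref{TAU} and \eqref{MONO},
\[
M_0(\tau+1)\ge\psi_1(\tau+1)\ge e^{-\kappa}\gamma_1M_0(\tau).
\]
Hence there is $\Lambda>1$ such that $L(\tau+1)\le\Lambda L(\tau)$ for large $\tau$. For large $\ell$, the image of $J_\ell$ in the time $\tau$ therefore contains an interval $I$ of length $1$, and $|J_\ell|\ge\int_Id\tau/M_\beta$.

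If $\beta\ge1$, then $M_\beta\lesssim\ell^{\beta-1}$ on $I$ by Lemma~\ref{LEM3}, so that $|J_\ell|\gtrsim\ell^{1-\beta}$. If $\beta<1$, then $M_\beta\le M_\alpha^{(1-\beta)/(1-\alpha)}$ by \eqref{MON}, while $\int_IM_\alpha\,d\tau\le\ell^{\alpha-1}/c_1$ by \eqref{TAU}. Jensen's inequality gives
\[
|J_\ell|\ge\Big(\int_IM_\alpha\,d\tau\Big)^{-(1-\beta)/(1-\alpha)}\gtrsim\ell^{1-\beta}.
\]
Since $\omega=\beta$ here, we have shown that $|J_\ell|\asymp\ell^{1-\omega}$ in all cases. Lemma~\ref{LEM4} now yields \eqref{LAW} and completes the proof of (a).

\smallskip
\noindent\emph{Step 6: localization of the mass.} We have $\sum_{i\ge L/\varepsilon}i\psi_i\le\varepsilon M_2/L\lesssim\varepsilon$ and
\[
\sum_{i\le\varepsilon L}i\psi_i\le\min\Big\{1,\Big(\frac{\varepsilon L}{S_\alpha}\Big)^{1-\alpha}\Big\}\le\varepsilon^\zeta\Big(\frac L{S_\alpha}\Big)^\zeta .
\]
By \eqref{UP} and $|J_\ell|\gtrsim\ell^{1-\omega}$, the average of the last expression over $J_\ell$ is $O(\varepsilon^\zeta)$. This proves \eqref{LOC}. The remaining assertions are contained in Lemma~\ref{LEM3} and \eqref{MONO}.
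\end{proof}

\section{\textbf{Power Law Fragment Distributions and the Critical Case}}\label{SEC6}

Throughout this section, $p_{i,j}\equiv p$ and $q:=1-p>0$.

\begin{proof}[Proof of Proposition~\ref{PR:EX}]
Comparison of sums with integrals gives, for $m\ge0$,
\begin{equation}\label{RS}
\sum_ss^m\varphi_{s,j}=\big(k_m+o(1)\big)j^m\quad\text{as } j\to\infty,\qquad k_m:=\frac{\nu+2}{\nu+1+m}.
\end{equation}
It also gives $\sum_{s\le i/2}s\varphi_{s,l}\gtrsim i$ for large $i$ and $i\le l\le2i$. Hence \eqref{D} holds in both models. For \eqref{EXa}, $\Pi^1_{i,j}\ge q\varphi_{1,i}>0$, which is \eqref{M}.

We next check that
\begin{equation}\label{NF}
\sum_s\varphi_{s,j}\le k_0,\qquad j\ge1.
\end{equation}
This is clear for $j=1$. For $j\ge2$, it is equivalent to $\sum_{s<j}h(s)\ge0$, where $h(x):=x^{1+\nu}-jx^\nu/k_0$. The function $h$ is concave, with primitive $x^{1+\nu}(x-j)/(\nu+2)$. Therefore
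\[
\sum_{s=1}^{j-1}h(s)\ge\int_{1/2}^{j-1/2}h(x)\,dx=\frac{j-1/2}{2(\nu+2)}\big[(1/2)^\nu-(j-1/2)^\nu\big]\ge0 .
\]
By \eqref{NF}, $\sum_s\Pi^s_{i,j}$ is at most $p+2qk_0$ for \eqref{EXa}, and at most $p+qk_0$ for \eqref{EXb}. In each model, this bound is smaller than $2$ if $p>p_c$ and larger than $2$ if $p<p_c$. In particular, \eqref{N} holds for $p>p_c$.

Let now $p<p_c$ and $\epsilon\in(0,1)$. As $i\to\infty$, uniformly in $j\le i$, \eqref{RS} gives for \eqref{EXa}
\begin{align*}
i^{-\epsilon}\Delta_\epsilon(i,j)&\ge p+(qk_\epsilon-1)\big(1+(j/i)^\epsilon\big)-o(1)\\
&\ge\min\{q(k_\epsilon-1),\ p+2qk_\epsilon-2\}-o(1).
\end{align*}
For \eqref{EXb}, it gives $(i+j)^{-\epsilon}\Delta_\epsilon(i,j)\ge p+qk_\epsilon-2-o(1)$. These lower bounds have positive limits when $\epsilon$ is small, which proves \eqref{S}.
\end{proof}

We now consider \eqref{EXa} with $\nu=0$. At $p=2/3$, the number of clusters is only changed by collisions involving monomers. The following identity eliminates these terms.

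\begin{lemma}\label{LEM5}
For $\theta\in[-2/3,0]$, define $\chi_1:=1$ and $\chi_{i+1}:=(1+\theta/i)\chi_i$, and set $K:=(1-\theta)/(1+\theta)$. Then $0<\chi_i\le1$, and $\chi_i\asymp i^\theta$ uniformly in $i$ and $\theta$. Moreover,
\begin{equation}\label{ID}
\Delta[K-\chi](i,j)=K(2-3p)-p\,\chi_{i+j}-\Big(\frac{2q}{1+\theta}-1\Big)(\chi_i+\chi_j).
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $\chi$ follow by taking logarithms. By induction, $\sum_{s<i}\chi_s=(i-1)\chi_i/(1+\theta)$ for $i\ge2$. Recalling that $\varphi_{s,1}=\delta_{s,1}$, we obtain
\[
\sum_s\chi_s\varphi_{s,i}=\frac{2\chi_i}{1+\theta}-K\delta_{i,1},\qquad i\ge1 .
\]
Hence
\[
\Delta[\chi](i,j)=p\,\chi_{i+j}+\Big(\frac{2q}{1+\theta}-1\Big)(\chi_i+\chi_j)-qK(\delta_{i,1}+\delta_{j,1}).
\]
For $\theta=0$, this reads
\begin{equation}\label{D0}
\Delta_0(i,j)=2-3p-q(\delta_{i,1}+\delta_{j,1}).
\end{equation}
Since $\Delta[K-\chi]=K\Delta_0-\Delta[\chi]$, \eqref{ID} follows.
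\end{proof}

We shall also use the following consequence of \eqref{K}:
\begin{equation}\label{GC}
\sum_{i,j}\Gamma_{i,j}\chi_{i+j}\psi_i\psi_j\asymp M_\alpha M_{\beta+\theta}\qquad\text{if }\ \beta+\theta\ge\alpha .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{TH4}]
(a) Let $p=2/3$. For $t>0$ we have $\psi_1(t)>0$, since otherwise $d\psi_1/dt$ would both vanish and be positive at $t$, by \eqref{M}. By \eqref{D0}, $M_0$ is then strictly decreasing, and Lemma~\ref{LEM3} applies. For $\theta\in[-2/3,-1/3]$, set $Z_\theta:=\sum_i(K-\chi_i)\psi_i$. Here $K\ge2$, so that $M_0\le Z_\theta\le KM_0$. By \eqref{WF} and \eqref{ID},
\begin{equation}\label{ZT}
\frac{dZ_\theta}{dt}=-\sum_{i,j}\Gamma_{i,j}\Big(\frac{\chi_{i+j}}3+b_\theta\,\chi_i\Big)\psi_i\psi_j,\qquad b_\theta:=\frac2{3(1+\theta)}-1 .
\end{equation}

Take first $\theta<-1/3$. Then $b_\theta>0$, and \eqref{K2} gives
\begin{equation}\label{ZT2}
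-\frac{dZ_\theta}{dt}\gtrsim M_{\alpha+\theta}M_\beta .
\end{equation}
If $L$ were bounded, then $T_*$ would be infinite and the right-hand side of \eqref{ZT2} would be bounded from below by a positive constant, which is impossible. So $M_0(t)\to0$ as $t\to T_*$.

Suppose that $\omega>1$. We choose $\theta<-1/3$ so close to $-1/3$ that $\omega':=\beta+\min\{\alpha+\theta,0\}>1$. By \eqref{MON}, $M_{\alpha+\theta}M_\beta\ge M_0^{2-\omega'}$. Hence $-dZ_\theta/dt\gtrsim Z_\theta^{2-\omega'}$, and $T_*<\infty$.

Take next $\theta=-1/3$ and write $Z:=Z_{-1/3}$. Then $K=2$ and $b_\theta=0$, so that \eqref{GC} and \eqref{ZT} give
\begin{equation}\label{ZT3}
-\frac{dZ}{dt}\asymp M_\alpha M_{\beta-1/3}\qquad\text{if }\ \beta\ge\alpha+\tfrac13 .
\end{equation}

Assume that $\alpha\le0$ and $\beta\ge1/3$, so that $\omega=\lambda-1/3$, and let $\Lambda=4$. Since $1/L\le Z\le2/L$, the decrease of $Z$ over $J_\ell$ lies between $1/(2\ell)$ and $2/\ell$. By Lemma~\ref{LEM3}, $M_{\beta-1/3}\asymp\ell^{\beta-4/3}$ on $J_\ell$. Thus \eqref{ZT3} yields
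\begin{equation}\label{IA}
\int_{J_\ell}M_\alpha\,dt\asymp\ell^{1/3-\beta}.
\end{equation}
As $M_\alpha\gtrsim\ell^{\alpha-1}$ on $J_\ell$, we obtain $|J_\ell|\lesssim\ell^{4/3-\lambda}$. Conversely, we integrate \eqref{MOM} with $m=2$ over $J_\ell$, and use Lemma~\ref{LEM3} and \eqref{IA}:
\[
\ell^{4/3}\asymp\ell^{1+\beta}\int_{J_\ell}M_\alpha\,dt\lesssim\ell+\ell^\lambda|J_\ell| .
\]
Therefore $|J_\ell|\asymp\ell^{4/3-\lambda}=\ell^{1-\omega}$ for large $\ell$, and Lemma~\ref{LEM4} gives \eqref{LAW}.

It remains to show that $T_*=\infty$ when $\omega\le1$. For $\beta\le1$, this is Theorem~\ref{TH1}. For $\beta>1$ and $\alpha\le0$, it follows from Lemma~\ref{LEM4}, as above. For $\beta>1$ and $\alpha>0$, the condition $\omega\le1$ means that $\lambda\le4/3$. Then $0<\alpha<\beta-1/3<1$, and \eqref{ZT3} and \eqref{MON} give
\[
-\frac{dZ}{dt}\lesssim M_0^{7/3-\lambda}\le M_0\le Z .
\]
So $M_0$ does not vanish in finite time, and $T_*=\infty$.

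\smallskip
(b) Let $p\in[3/5,2/3)$, and let $\psi$ be a stationary solution as in the statement. The constants in \eqref{D}, and hence those in Lemma~\ref{LEM2}, can be chosen independently of $p$. By \eqref{KEY}, $S_m\le K_mS_\alpha$ for all $m\ge2$. Consequently, $M_r\asymp M_2^{r-1}$ uniformly for $r\in[\alpha,\beta]$.

We choose $\theta:=1-2p\in(-1/3,-1/5]$, for which the last term in \eqref{ID} vanishes. Then \eqref{WF} gives
\[
K(2-3p)\sum_{i,j}\Gamma_{i,j}\psi_i\psi_j=p\sum_{i,j}\Gamma_{i,j}\chi_{i+j}\psi_i\psi_j .
\]
By \eqref{K2} and \eqref{GC}, $2-3p\asymp M_{\beta+\theta}/M_\beta\asymp M_2^\theta$. Since $1/\theta=-3+O(2-3p)$, we conclude that $M_2\asymp(2-3p)^{-3}$.
\end{proof}

\end{document}
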